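# A short proof of Engel's theorem in symmetric tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angiono, Czenky, Etingof, Ostrik, Plavnik and Sanmarco proved Engel's theorem for Lie algebras with semisimple underlying object in a symmetric tensor category. We give a short proof that takes place entirely inside the given representation. It uses no adjoint nilpotence, no subalgebras or quotient algebras, no PBW property and no induction on length. It also gives a version of the theorem without the semisimplicity hypothesis.

## 1. Introduction

The first main result of [1] is the following theorem. It is the result of that paper that we reprove.

**Theorem A** ([1, Theorem 3.3]). *Let $\mathcal C$ be a symmetric tensor category over any field. Let $\mathfrak g\in\mathcal C$ be a Lie algebra whose underlying object is semisimple, acting on $V\in\mathcal C$. Suppose that every simple subobject of $\mathfrak g$ acts nilpotently on $V$. Then there is a filtration*
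$$0=F_0V\subseteq F_1V\subseteq\dots\subseteq F_NV=V$$
*with $\mathfrak g\cdot F_iV\subseteq F_{i-1}V$ for $1\le i\le N$.*

### Previous proofs

The only proof of Theorem A that I know is the one in [1]. It follows Kochetov and Radu [4], who treated comodules over a cotriangular Hopf algebra. It is an induction on the length of $\mathfrak g$, through a maximal subalgebra and its normalizer, followed by an induction on the length of $V$.

For ordinary Lie algebras there are two more economical arguments.

* Jacobson's argument [3] takes a maximal bracket-closed set that acts nilpotently and enlarges it by a normalizing element. A compact version, written for Leibniz algebras, is Proof 2 in [2].
* Nash [5], extending Zorn [6], proves Engel's theorem for noetherian Lie algebras over a commutative ring. He takes a maximal subalgebra that satisfies the theorem for all modules, and enlarges it by a normalizing element.

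In each case the main task is to find the normalizing element. The proofs in [1], [2] and [5] first reduce to a faithful action. They then expand long iterated commutators to transfer nilpotence from $V$ to the adjoint representation, and find the element there.

### What is new

We keep Jacobson's plan of enlarging a maximal nilpotent piece $H$, but we find the normalizing subobject by a single choice. Filter $V$ by the powers $H^iV$, and among the subobjects not contained in $H$ take one, $X$, of highest filtration degree. Bracketing with $H$ raises the degree, so $[X,H]\subseteq H$.

This proves more than Theorem A at no extra cost. From now on, $\mathcal C$ is an abelian symmetric monoidal category, with symmetry $c$, whose tensor product is additive and right exact in each variable. Every symmetric tensor category is of this kind. Fix a bracket $b:\mathfrak g\otimes\mathfrak g\to\mathfrak g$ and an action $a:\mathfrak g\otimes V\to V$ satisfying the module axiom
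$$a(b\otimes 1)=\mu-\mu(c\otimes 1),\qquad\text{where }\ \mu=a(1\otimes a):\mathfrak g\otimes\mathfrak g\otimes V\to V. \tag{0}$$
No other identity is needed. A subobject $X\subseteq\mathfrak g$ *acts nilpotently* if the iterated action $X^{\otimes m}\otimes V\to V$ is zero for some $m\geq1$. In a tensor category these notions agree, by adjunction, with those defined in [1] using $\underline{\mathrm{End}}(V)$.

**Theorem B.** *Suppose that $\mathfrak g$ satisfies the ascending chain condition on subobjects, and that every subobject of $\mathfrak g$ is a finite sum of subobjects acting nilpotently on $V$. Then $\mathfrak g$ acts nilpotently on $V$.*

Sections 2 and 3 prove Theorems B and A, using no outside results. Section 4 removes the semisimplicity hypothesis and gives a categorical form of Jacobson's refinement.

## 2. The module axiom in terms of subobjects

For $X,Y\subseteq\mathfrak g$ and $W\subseteq V$, let $XW\subseteq V$ be the image of $X\otimes W$ under $a$. Let $[X,Y]\subseteq\mathfrak g$ be the image of $X\otimes Y$ under $b$. We write $XYW$ for $X(YW)$, and define $X^mW$ in the same way.

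These operations preserve inclusions. Since $\otimes$ is additive and preserves epimorphisms, they distribute over finite sums, and an iterated product is the image of the corresponding composite morphism. In particular, $X$ acts nilpotently exactly when $X^mV=0$ for some $m$.

The images of $X\otimes Y\otimes W$ under the three morphisms in (0) are $[X,Y]W$, $XYW$ and $YXW$. The image of a sum or difference of morphisms lies in the sum of their images. Therefore
$$[X,Y]W\subseteq XYW+YXW, \tag{1}$$
$$XYW\subseteq YXW+[X,Y]W. \tag{2}$$

## 3. The proof

**Proof of Theorem B.** Let $H\subseteq\mathfrak g$ be maximal among the subobjects acting nilpotently, say $H^nV=0$. Suppose that $H\ne\mathfrak g$.

Put $V_i=H^iV$ for $i\ge0$ and $V_i=V$ for $i<0$. This is a decreasing filtration with $HV_i\subseteq V_{i+1}$ for all $i$. Say that $X\subseteq\mathfrak g$ has *degree $\ge d$* if $XV_i\subseteq V_{i+d}$ for all $i\in\mathbb Z$.

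Consider the subobjects $X\not\subseteq H$. One of them, $\mathfrak g$, has degree $\ge-n$. None has degree $\ge1$, since then $(H+X)^nV\subseteq V_n=0$, against the maximality of $H$. So we can choose $X\not\subseteq H$ of degree $\ge d$ with $d$ as large as possible. Write $X$ as a sum of subobjects acting nilpotently, and replace $X$ by a summand not contained in $H$. Then $X$ still has degree $\ge d$, and $X^mV=0$ for some $m$.

By (1),
$$[X,H]V_i\subseteq XHV_i+HXV_i\subseteq V_{i+d+1}\qquad(i\in\mathbb Z).$$
So $[X,H]\subseteq H$, by the choice of $d$.

It follows that $XV_i\subseteq V_i$ for all $i\ge0$. This is clear for $i=0$, and if it holds for $i$, then (2) gives
$$XV_{i+1}=XHV_i\subseteq HXV_i+[X,H]V_i\subseteq HV_i=V_{i+1}.$$

Since $X$ preserves $V_i$ and $V_{i+1}$, while $H$ maps $V_i$ into $V_{i+1}$, we have $(H+X)^kV_i\subseteq X^kV_i+V_{i+1}$ for all $k\geq 0$. Taking $k=m$ gives $(H+X)^mV_i\subseteq V_{i+1}$. Hence $(H+X)^{mn}V=0$, contradicting the maximality of $H$. ∎

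**Proof of Theorem A.** The object $\mathfrak g$ is semisimple of finite length, so each of its subobjects is a finite sum of simple subobjects. By Theorem B, $\mathfrak g^NV=0$ for some $N$. Take $F_iV=\mathfrak g^{N-i}V$. ∎

## 4. Further consequences

### Arbitrary underlying objects

Theorem A becomes false if the semisimplicity hypothesis is just deleted [1, Remark 3.6]. Theorem B shows which subobjects should replace the simple ones. Call an object of finite length *local* if it is nonzero and is not the sum of two proper subobjects. Equivalently, it has a unique maximal proper subobject.

**Corollary 1.** *Let $\mathfrak g$ be an operadic Lie algebra in a symmetric tensor category, that is, an object with a skew-symmetric bracket satisfying the Jacobi identity.*

1. *$\mathfrak g$ acts nilpotently on a module $V$ if and only if every local subobject of $\mathfrak g$ does.*
2. *$\mathfrak g$ is nilpotent if and only if every local subobject acts nilpotently in the adjoint representation.*

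*Proof.* A nonzero object of finite length is either local or the sum of two subobjects of smaller length. So every subobject of $\mathfrak g$ is a finite sum of local subobjects. Theorem B gives the "if" part of (1), and the converse is clear. For (2), take $V=\mathfrak g$ and $a=b$. Then (0) is the Jacobi identity, and the subobjects $\mathfrak g^rV$ form the lower central series. ∎

A semisimple local object is simple. So Corollary 1 contains Theorem A and [1, Corollary 3.4], and it does not require the PBW property assumed there.

One cannot bound the length of the local subobjects that must be tested. To see this, we extend the example in [1, Remark 3.6]. In $\operatorname{Rep}(\mathbb G_a)$ in characteristic zero, let $\mathfrak g$ be the Jordan block of size $\ell\ge2$. Let $\lambda:\mathfrak g\to\mathbf 1$ be an epimorphism, and put
$$[x,y]=\lambda(x)y-\lambda(y)x.$$
This bracket is $\mathbb G_a$-equivariant. As an ordinary Lie algebra, $\mathfrak g$ is the semidirect product of the abelian ideal $K=\ker\lambda$ with a line acting on it by scalars. Every proper subobject of $\mathfrak g$ lies in $K$, and $[K,[K,\mathfrak g]]=0$. But $[\mathfrak g,K]=K\neq0$, so $\mathfrak g$ is not nilpotent.

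### Jacobson's refinement

It is enough to test a spanning family that is closed under brackets.

**Proposition 2.** *In the setting of (0), suppose that $\mathfrak g$ satisfies the ascending chain condition on subobjects. Let $\mathcal F$ be a family of subobjects, each acting nilpotently on $V$. Suppose that $\mathfrak g$, and each $[X,Y]$ with $X,Y\in\mathcal F$, is a finite sum of members of $\mathcal F$. Then $\mathfrak g$ acts nilpotently on $V$.*

*Proof.* Let $\mathcal L$ consist of the finite sums of members of $\mathcal F$, including $0$. It contains $\mathfrak g$ and is closed under sums and brackets. Run the proof of Theorem B with $H$ and $X$ chosen within $\mathcal L$, and with the summand that replaces $X$ chosen in $\mathcal F$. The maximality of $H$ is applied only to $H+X$, and the maximality of $d$ only to $[X,H]$. Both subobjects lie in $\mathcal L$, so the proof is unchanged. ∎

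For vector spaces, let $\mathcal F$ consist of the lines through the elements of a bracket-closed spanning set. This recovers Jacobson's theorem for such sets.

Theorem B also contains the theorem of [5]. Take for $\mathcal C$ the modules over a commutative ring, and note that every submodule of a noetherian module is a finite sum of cyclic submodules.

## 5. Comparison with the earlier proofs

| Ingredient | [1] | Nash [5] | Jacobson's argument, as in [2] | Section 3 |
|---|---|---|---|---|
| Reduction to a faithful action | yes | yes | yes | no |
| Adjoint nilpotence, by expanding iterated commutators | yes | yes | yes | no |
| Construction of subalgebras | yes | yes | yes | no |
| Use of the theorem for other modules, such as $\mathfrak g/\mathfrak h$ | yes | yes | no | no |
| Inductions on the lengths of $\mathfrak g$ and $V$ | yes | no | no | no |
| PBW property for subalgebras and quotients | yes | no | no | no |

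The last two paragraphs of the proof of Theorem B, which adjoin a nilpotent normalizing $X$ to $H$, are classical. The same step ends the proofs in [2] and [5]. Filtering operators by how far they move a flag is also standard. The contribution here is to choose $X$ of highest degree in that filtration. This choice and one application of (1) replace all the ingredients in the table.
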